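\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Automatic Sequences and Recurrences from Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridy proved that the coefficients of an algebraic power series over $\F_q$ of degree $d$, height $h$, and genus $g$ are generated by an automaton with at most $(1+o(1))q^{h+d+g-1}$ states. We give a short proof, with an explicit error term, that uses neither differentials nor the Cartier operator. Apart from a small exceptional family, the sequences in the $q$-kernel satisfy a common system of linear recurrences, and Riemann's theorem shows that these recurrences leave at most $h+d+g-1$ terms free.
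\end{abstract}

\maketitle

\section{Introduction}

Over a finite field, algebraicity of a power series can be recognized by a finite machine.

\begin{thm}[Christol \cite{Christol,CKMR}]
A sequence $\ba$ with values in $\F_q$ is $q$-automatic exactly when its generating series $y=\sum_{n\geq 0}\ba(n)x^n$ is algebraic over $\F_q(x)$.
\end{thm}

This note concerns the size of the machine. Write $N_q(\ba)$ for the least number of states in a $q$-automaton that generates $\ba$ when digits are read from the least significant end. An algebraic series $y$ has a \emph{degree} $d=[\F_q(x,y):\F_q(x)]$, a \emph{height} $h$, which is the least $x$-degree of a nonzero polynomial over $\F_q$ vanishing at $(x,y)$, and a \emph{genus} $g$, which is that of the function field $\F_q(x,y)$. We give a new proof of the main theorem of \cite{Bridy}, in the following explicit form.

\begin{thm}[Bridy]\label{thm: main}
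Let $y=\sum_{n\geq 0}\ba(n)x^n\in\F_q[[x]]$ be a nonconstant algebraic series of degree $d$, height $h$, and genus $g$, and put $t=h+d$. Then
\[
N_q(\ba)\leq q^{h+d+g-1}+(2t)^{2\sqrt t}\,q^g+h.
\]
In particular $N_q(\ba)\leq(1+o(1))q^{h+d+g-1}$, where the $o(1)$ tends to $0$ as any one of $q,h,d,g$ tends to infinity, uniformly in the others.
\end{thm}

Constant series need at most two states. They are tacitly excluded in \cite{Bridy} as well, and must be, since for them $q^{h+d+g-1}=1$.

The bounds known before \cite{Bridy}, such as that of Fresnel, Koskas, and de Mathan \cite{FKM}, were far larger. Bridy's proof develops an idea of Speyer \cite{Speyer}: the states are identified with differentials on a curve, and the transitions with twists of the Cartier operator. It relies on the independence of that operator from the choice of coordinate, on its effect on poles and residues, on the Riemann--Roch theorem, on an extension of the constant field, and on Landau's estimate for the order of a permutation.

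Several authors have since looked for a lighter argument. Using diagonals of rational functions, Adamczewski and Yassawi \cite{AY} obtained the bound $(1+o(1))q^{(h+1)d+1}$. Bostan, Caruso, Christol, and Dumas \cite{BCCD} and Adamczewski, Bostan, and Caruso \cite{ABC} constructed invariant spaces of comparable size directly from the equation of $y$. Rowland, Stipulanti, and Yassawi \cite{RSY} reached $(1+o(1))q^{hd}$ for a series with $y(0)=0$ that is a root of a polynomial $F(x,T)$ with $\frac{\partial F}{\partial T}(0,0)\neq0$. Most of their work goes into the orbit of the initial state under the digit $0$. None of these arguments yields the exponent $h+d+g-1$ in general, and we know of no proof of that bound other than Bridy's. As he observed, it contains the bound with exponent $hd$.

\begin{cor}
For $y$ as in Theorem \ref{thm: main}, we have $N_q(\ba)\leq(1+o(1))q^{hd}$.
\end{cor}
\begin{proof}
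Riemann's inequality \cite[Cor.\ 3.11.4]{Stichtenoth} states that
\begin{equation}\label{eqn: genus}
g\leq(h-1)(d-1),
\end{equation}
and this is the same as $h+d+g-1\leq hd$.
\end{proof}

Our method also recovers Bridy's bound \cite[Thm.\ 1.5]{Bridy} on the least number $N_q^f(\ba)$ of states needed when digits are read from the most significant end.

\begin{thm}[Bridy]\label{thm: forward}
For $y$ as in Theorem \ref{thm: main}, we have $N_q^f(\ba)\leq q^{h+2d+g-1}$.
\end{thm}

The proofs just mentioned all construct a space that is stable under the transitions of the automaton. We instead write down linear equations satisfied by the states. A linear combination of terms of the sequence $n\mapsto\ba(q^kn+j)$ is the constant term of $f^{q^k}x^{-j}y$ for a suitable Laurent series $f$. If $f$ is a function on the curve with enough zeros and $0<j<q^k$, the factorization
\[
f^{q^k}x^{-j}y=f^{\,q^k-1-j}\cdot(fy)\cdot(f/x)^j
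\]
shows that this constant term vanishes, for all such $k$ and $j$ at once. The case $j=0$ follows in the same way from the periodicity of Frobenius on finite fields. There is no operator to iterate, and the genus enters the count only through the inequality that defines it.

Some parts of this plan are borrowed. The separation of the case $j=0$, and an error term governed by $q^g$ and a least common multiple of degrees of points, come from \cite{Bridy}. Our argument can be viewed as the transpose of the one of Speyer and Bridy, since the Cartier operator is adjoint to Frobenius \cite{Serre}; this adjointness is remarked on in \cite[\S3.2]{Bridy} but not used in the proof there. Lemma \ref{lem: constant term} is a special case of the residue theorem and Lemma \ref{lem: gaps} is the Weierstrass gap argument. We prove both.

Section \ref{Background} turns the problem into one about recurrences. Section \ref{Curves} produces the recurrences and proves Theorems \ref{thm: main} and \ref{thm: forward}. Section \ref{Examples} writes them out in two cases.

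\section{Automata, Sequences, and Recurrences}\label{Background}

\subsection{Finite Automata and Automatic Sequences}
A $q$-automaton has a finite set of states, one of them initial, a transition from each state for each digit $0,\dots,q-1$, and an output attached to each state. It generates $\ba$ if reading any base-$q$ expansion of $n$, with leading zeros allowed, leads to a state with output $\ba(n)$. See \cite{AS} for background.

The \emph{$q$-kernel} of $\ba$ is the set of sequences
\[
\ba_{k,j}:n\longmapsto\ba(q^kn+j),\qquad k\geq0,\quad 0\leq j<q^k.
\]
We recall how it bounds the number of states. The first part below is due to Eilenberg \cite[Thm.\ 6.6.2]{AS}, and the second is as in \cite[Prop.\ 2.4]{Bridy}.

\begin{prop}\label{prop: kernel}
Suppose that $\ba$ takes values in $\F_q$ and has finite $q$-kernel, and let $W$ be the $\F_q$-span of the kernel. Then $N_q(\ba)$ is at most the size of the kernel, and $N_q^f(\ba)\leq|W|$.
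\end{prop}
\begin{proof}
Put $(\Lambda_i\bb)(n)=\bb(qn+i)$, so that $\Lambda_i\ba_{k,j}=\ba_{k+1,\,j+iq^k}$. For the first bound, take the kernel as the set of states, with initial state $\ba$, transitions $\Lambda_i$, and output $\bb\mapsto\bb(0)$. Reading a $k$-digit expansion of $n$ leads to $\ba_{k,n}$, whose output is $\ba(n)$.

For the second, let $\mu_n\in W^*$ be evaluation at $n$. Take $W^*$ as the set of states, with initial state $\mu_0$, transitions $\mu\mapsto\mu\circ\Lambda_i$, and output $\mu\mapsto\mu(\ba)$. Since $\mu_n\circ\Lambda_i=\mu_{qn+i}$, reading $n$ from its most significant digit leads to $\mu_n$.
\end{proof}

\subsection{Power Series and Recurrences}
For a Laurent series $f=\sum_n c_nx^{-n}\in\F_q((x))$, let $\ct(f)=c_0$ be its constant term. For a sequence $\bb$ in $\F_q$, define the finite sum
\[
\langle f,\bb\rangle=\sum_{n\geq0}c_n\bb(n).
\]
If $f$ has $x$-adic valuation $-n\leq0$, then the equation $\langle f,\bb\rangle=0$ is a recurrence: it determines $\bb(n)$ from $\bb(0),\dots,\bb(n-1)$.

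Let $y=\sum_{n\geq0}\ba(n)x^n$ and $0\leq j<q^k$. We have $f^{q^k}=\sum_n c_nx^{-q^kn}$, and $q^kn+j\geq0$ exactly when $n\geq0$. Hence
\begin{equation}\label{eqn: pairing}
\langle f,\ba_{k,j}\rangle=\ct\bigl(f^{q^k}x^{-j}y\bigr).
\end{equation}

\section{Curves, Constant Terms, and Christol's Theorem}\label{Curves}

\subsection{Curves and Constant Terms}
From now on $y$ is as in Theorem \ref{thm: main}, and $K=\F_q(x,y)\subseteq\F_q((x))$. The constant field of $K$ is $\F_q$. The $x$-adic valuation defines a place $P_0$ of $K$ of degree $1$, with uniformizer $x$ and completion $\F_q((x))$. Since $x$ is a uniformizer, $K/\F_q(x)$ is separable \cite[Prop.\ 3.10.2]{Stichtenoth}. Applying Gauss's lemma to the irreducible polynomial that vanishes at $(x,y)$ gives $[K:\F_q(y)]=h$.

We write $v_P$ for the valuation at a place $P$, and $(f)_0$ and $(f)_\infty$ for the divisors of zeros and poles of $f$. For a divisor $D=\sum n_PP$, let $\LL(D)$ be the space of $f\in K$ with $v_P(f)\geq-n_P$ for all $P$. We use three textbook facts.
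\begin{enumerate}
\item If $f\in K$ is nonconstant, then $\deg(f)_0=\deg(f)_\infty=[K:\F_q(f)]$ \cite[Thm.\ 1.4.11]{Stichtenoth}. Thus $\deg(x)_0=\deg(x)_\infty=d$ and $\deg(y)_\infty=h$.
\item (Riemann's theorem.) Every divisor $D$ satisfies $\dim\LL(D)\geq\deg D+1-g$. Indeed, $g$ is by definition the least integer with this property \cite[\S1.4]{Stichtenoth}.
\item For $u\in K$ and a place $\p$ of $\F_q(x)$, the trace of $u$ is the sum of its local traces \cite[Ch.\ II, Cor.\ 8.4]{Neukirch}:
\begin{equation}\label{eqn: trace}
\Tr_{K/\F_q(x)}(u)=\sum_{P\mid\p}\Tr_{K_P/\F_q(x)_\p}(u).
\end{equation}
\end{enumerate}

Let $R$ be the ring of functions in $K$ that have no pole outside $P_0$. The first lemma is the residue theorem for $u\,dx/x$, but it is quickly proved without differentials.

\begin{lem}\label{lem: constant term}
If $u\in R$ vanishes at every zero and pole of $x$ other than $P_0$, then $\ct(u)=0$.
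\end{lem}
\begin{proof}
Let $w=\Tr_{K/\F_q(x)}(u)$. A local trace is a sum of conjugates of equal valuation. So the term of \eqref{eqn: trace} indexed by $P$ is regular at $\p$ if $u$ is regular at $P$, and vanishes at $\p$ if $u$ vanishes at $P$. It follows that $w$ has no pole outside $x=0$ and vanishes at $x=\infty$. Thus $w\in x^{-1}\F_q[x^{-1}]$, and $\ct(w)=0$. At the place $x=0$, the term indexed by $P_0$ is $u$ itself and the other terms lie in $x\F_q[[x]]$. Hence $\ct(u)=\ct(w)=0$.
\end{proof}

Let $D$ be an effective divisor whose support does not contain $P_0$. Define
\[
I(D)=\bigcup_{n}\LL(nP_0-D),\qquad
V(D)=\{\bb:\langle f,\bb\rangle=0\text{ for all }f\in I(D)\}.
\]
So $I(D)$ consists of the functions in $R$ that vanish on $D$, with multiplicity, and $V(D)$ is the space of sequences in $\F_q$ that obey the corresponding recurrences. In particular $I(0)=R$.

\begin{lem}\label{lem: gaps}
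$\dim V(D)\leq\deg D+g$.
\end{lem}
\begin{proof}
Call $n\geq0$ a \emph{gap} if no $f\in I(D)$ has $v_{P_0}(f)=-n$. If $n$ is not a gap, one of the recurrences determines $\bb(n)$ from earlier terms. So an element of $V(D)$ is determined by its values at the gaps.

The space $\LL(-P_0-D)$ is zero. In passing from $\LL((n-1)P_0-D)$ to $\LL(nP_0-D)$, the dimension is unchanged if $n$ is a gap, and otherwise rises by $1$, as $\deg P_0=1$. Therefore the number of gaps in $\{0,\dots,n\}$ is $n+1-\dim\LL(nP_0-D)$. By Riemann's theorem this is at most $\deg D+g$, for every $n$.
\end{proof}

\subsection{Christol's Theorem and Complexity Bounds}
Since $P_0$ is a simple zero of $x$ and is not a pole of $y$, the divisor
\[
D=(y)_\infty+(x)_0-P_0
\]
is effective, avoids $P_0$, and has degree $h+d-1$. Let $S$ be the set of places other than $P_0$ that are poles of $y$, zeros of $x$, or poles of $x$. Let $m$ be the least common multiple of their degrees.

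\begin{lem}\label{lem: nonzero}
If $0<j<q^k$, then $\ba_{k,j}\in V(D)$.
\end{lem}
\begin{proof}
Let $f\in I(D)$. By the choice of $D$, the function $fy$ lies in $R$ and vanishes at the zeros of $x$ other than $P_0$. Likewise $f/x$ lies in $R$ and vanishes at the poles of $x$. As $1\leq j\leq q^k-1$, Lemma \ref{lem: constant term} applies to
\[
f^{q^k}x^{-j}y=f^{\,q^k-1-j}\cdot(fy)\cdot(f/x)^j.
\]
By \eqref{eqn: pairing}, $\langle f,\ba_{k,j}\rangle=0$.
\end{proof}

\begin{lem}\label{lem: zero}
If $q^k>h$, then $\ba_{k+m,0}-\ba_{k,0}\in V(0)$.
\end{lem}
\begin{proof}
Let $f\in R$. The residue field of each $P\in S$ embeds in $\F_{q^m}$, so $f^{q^m}-f$ vanishes on $S$. The poles of $y$ lie in $S$ and have order at most $h<q^k$. Hence $u=(f^{q^m}-f)^{q^k}y$ lies in $R$ and vanishes on $S$. By \eqref{eqn: pairing} and Lemma \ref{lem: constant term},
\[
\langle f,\ba_{k+m,0}-\ba_{k,0}\rangle=\ct(u)=0.\qedhere
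\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemmas \ref{lem: gaps} and \ref{lem: nonzero}, there are at most $q^{h+d+g-1}$ distinct sequences $\ba_{k,j}$ with $j>0$. By Lemma \ref{lem: zero}, the sequences $\ba_{k,0}$ with $k\geq h$ lie in at most $m$ cosets of $V(0)$, and each coset has at most $q^g$ elements by Lemma \ref{lem: gaps}. Adding the $\ba_{k,0}$ with $k<h$ and using Proposition \ref{prop: kernel}, we obtain
\begin{equation}\label{eqn: count}
N_q(\ba)\leq q^{h+d+g-1}+mq^g+h.
\end{equation}
The degrees of the places in $S$ sum to at most $h+2d\leq2t$. If they take $r$ distinct values, then $r(r+1)/2\leq2t$, so $r\leq2\sqrt t$ and $m\leq(2t)^{2\sqrt t}$. This proves the explicit bound.

Since $t\geq2$, the ratio of the error term to the main term is at most
\[
\frac{(2t)^{2\sqrt t}+t}{q^{t-1}}\leq\frac1q\cdot\frac{(2t)^{2\sqrt t}+t}{2^{t-2}}.
\]
The last factor depends only on $t$ and tends to $0$ as $t\to\infty$, so it is also bounded. The ratio therefore tends to $0$ uniformly as $q\to\infty$ or $t\to\infty$. Finally, $t\to\infty$ whenever $h$, $d$, or (by \eqref{eqn: genus}) $g$ does.
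\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: forward}]
Let $E=D+(x)_\infty$. For $f\in I(E)$, the function $f^{q^k}y=f^{q^k-1}\cdot(fy)$ satisfies the hypothesis of Lemma \ref{lem: constant term}, so $\ba_{k,0}\in V(E)$ for every $k$. As $V(D)\subseteq V(E)$, the whole kernel lies in $V(E)$. This space has dimension at most $h+2d+g-1$ by Lemma \ref{lem: gaps}, and Proposition \ref{prop: kernel} applies.
\end{proof}

\begin{rem}
Lemma \ref{lem: zero} requires only $q^k>h$, so the last term of \eqref{eqn: count} may be replaced by $\lfloor\log_qh\rfloor+1$. Moreover, $m$ is the least common multiple of the parts of three partitions, of integers at most $h$, $d$, and $d$. Together with \eqref{eqn: genus}, this gives the explicit bound of \cite[Thm.\ 1]{RSY} with no hypothesis on the equation at the origin.
\end{rem}

\section{Examples}\label{Examples}

We close by making the recurrences of Lemma \ref{lem: nonzero} explicit for two series.

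\begin{exa}
$y=A/B$, where $A$ and $B=\sum\beta_ix^i$ are coprime polynomials and $\beta_0\neq0$.
\end{exa}

Here $d=1$, $g=0$, and $h=\max(\deg A,\deg B)$. We have $R=\F_q[x^{-1}]$ and $D=(y)_\infty$, and the ideal $I(D)$ is generated by $x^{-h}B$. The gaps are $0,\dots,h-1$, and $V(D)$ is the solution space of the familiar recurrence
\[
\sum_i\beta_i\,\bb(n-i)=0\qquad(n\geq h).
\]
For $y=x/(1-x)$ this says that $\bb$ is constant. Every $\ba_{k,j}$ with $j>0$ is indeed $1,1,1,\dots$, whereas $\ba_{k,0}$ is $0,1,1,\dots$. So the case $j=0$ cannot be included in Lemma \ref{lem: nonzero}.

\begin{exa}
$y=\sum C_nx^n\in\F_p[[x]]$, where $p$ is prime and $C_n$ is the $n$th Catalan number.
\end{exa}

Now $x=(y-1)/y^2$, so $d=2$, $h=1$, and $g=0$. The place $P_0$ is the zero of $y-1$. The other zero of $x$ is the pole $P_\infty$ of $y$, so $D=2P_\infty$. With
\[
z=\frac1{y-1}=x^{-1}-2-x-\cdots
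\]
we have $R=\F_p[z]$ and $I(D)=z^2\F_p[z]$. The gaps are $0$ and $1$, so a kernel sequence with $j>0$ is determined by its first two terms. The first recurrence comes from $z^2=x^{-2}-4x^{-1}+2+\cdots$, and it reads
\[
C_{2p^k+j}\equiv4C_{p^k+j}-2C_j\pmod p\qquad(0<j<p^k).
\]

\end{document}
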